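\documentclass[12pt]{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\CL}{\mathsf{CL}}
\newcommand{\CLP}{\mathsf{CLP}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\TC}{\mathsf{TC}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcH}{\mathcal{H}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Proof that Maximum Matching\\ is in Catalytic Logspace}
\author{Claude}
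\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A catalytic machine may borrow a large memory that is already full, provided that it gives the contents back. Chakraborty, Datta, Kusre, Mukhopadhyay and Sinhababu \cite{CDKMS} showed that such a machine can construct a maximum matching in a \emph{general graph} with logarithmic work space and in polynomial time ($\CLP$). Their proof has two compression stages, the first of which rests on Geelen's theorem about evaluations of the Tutte matrix.

We give a shorter proof with one stage and one compression rule. The degree of $\det(I+T)$, for a weighted Tutte matrix $T$, defines a threshold for each edge. If some weight equals its threshold, in the graph or after deleting one vertex, then that weight can be erased and recomputed later. Otherwise the edges above their thresholds form a maximum matching. Neither Geelen's theorem nor the Gallai--Edmonds structure theorem is assumed; a dimension count takes their place.
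\end{abstract}

\section{Introduction}

Catalytic computation, introduced by Buhrman, Cleve, Kouck\'y, Loff and Speelman \cite{BCKLS}, asks what can be done with memory that holds someone else's data. Catalytic logspace ($\CL$) allows logarithmic work space and polynomially many such borrowed bits, and $\CLP$ also requires polynomial time. Both classes contain the determinant.

Matching has become a test case for this model. Agarwala and Mertz \cite{AM} put bipartite matching in $\CLP$ by reading edge weights from the catalytic tape. Either the weights isolate a matching, or some edge lies on its \emph{threshold} in the sense of Mulmuley, Vazirani and Vazirani \cite{MVV}. The weight of a threshold edge is determined by the other weights, so erasing it frees space. This is an instance of the \emph{compress or compute} method (see \cite{CLMP}). The difficulty is to compute the thresholds, since they are differences of optimal matching weights. Arvind, Chakraborty and Datta \cite{ACD} obtain them from an oracle for weighted decision.

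Bipartite matching has since been placed in $\NC$ \cite{CGGRT,KS}. That method extends to noncommutative rank, but the noncommutative rank of a Tutte matrix measures only fractional matchings \cite{OS}. For planar graphs there are now algorithms with near linear catalytic space \cite{CDS}.

For general graphs, the only earlier proof of a $\CLP$ bound that we know is that of Chakraborty, Datta, Kusre, Mukhopadhyay and Sinhababu \cite{CDKMS}. It has three parts. The first finds an evaluation of the Tutte matrix of maximum rank. It invokes Geelen's theorem \cite{Geelen} and has a compression rule and a uniqueness lemma for each of the two cases of that theorem. The second part attaches fresh weights to this evaluation and uses a third compression rule to find a perfect matching. The last part reduces maximum matching to perfect matching, using the size found in the first part.

\subsection*{Our results}

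We give a simpler proof of the main theorem of that paper \cite[Theorem 1.1]{CDKMS}. (Its further results, on matrix completion and rank approximation, are not treated here.)

\begin{theorem}\label{thm:main}
There is a $\CLP$ algorithm that outputs a maximum matching of any given simple graph $G$.
\end{theorem}

The idea is to run the plain threshold argument with an easily computed substitute for the optimal matching weight. Take large edge weights $w$ of nearly equal size. For a subgraph $H$, let $T_H$ be its Tutte matrix with entries $\pm z^{w(e)}$, and put
\[
h(H)=\tfrac12\deg_z\det(I+T_H),\qquad
\theta_H(e)=h(H-e)-h(H-u-v)\quad\text{for } e=uv.
\]
The threshold $\theta_H(e)$ does not depend on $w(e)$. We prove that one of the following holds.
\begin{enumerate}
\item $w(e)=\theta_H(e)$ for some edge $e$ of a graph $H$ that is either $G$ or $G$ minus one vertex. Then $w(e)$ can be erased.
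\item The set $\{e:w(e)>\theta_G(e)\}$ is a maximum matching of $G$.
\end{enumerate}
Because of cancellations, $h(H)$ can be smaller than the maximum weight of a matching in $H$. The point is that the same test, applied to the $n$ vertex-deleted subgraphs, rules out every cancellation that would cost cardinality. So there is no preliminary search for a good evaluation, no second set of weights, and no reduction to perfect matching. Apart from textbook linear algebra, we assume only that determinants are in $\CLP$ and that matching is solvable in polynomial time.

Several ingredients come from earlier work. Erasing a threshold weight is due to \cite{AM}. Taking thresholds from Pfaffians in which cancellation is allowed, and counting leading coefficients around a vertex, are ideas of \cite[Lemma 4.1]{CDKMS}; we adapt them in Lemma~\ref{lem:tiefree}. Lemma~\ref{lem:rank} is in substance a form of Geelen's theorem, and reading the Gallai--Edmonds sets from the Tutte matrix goes back to \cite{Cheriyan,Geelen}; we prove the lemma from scratch. The expansion of $\det(I+T)$ as a sum of squares is classical, and was applied to matchings by Godsil and Gutman \cite{GG}. Our contribution is the single test above, which settles size and search together, and its short direct analysis.

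\section{Preliminaries}

\paragraph*{Graphs}
Throughout, $G=(V,E)$ is a simple graph with $V=\{1,\dots,n\}$ and $E=\{e_1,\dots,e_m\}$. We assume $m\ge1$. The largest size of a matching is $\nu(G)$. We write $H-e$ for the deletion of an edge from $H$, and $H-x$ for the deletion of a vertex with its incident edges. Set
\[
\mcH=\{G\}\cup\{G-x:x\in V\}.
\]

\paragraph*{Pfaffians}
For a square matrix $B$, let $B[S]$ be the principal submatrix on the index set $S$. If $B$ is skew-symmetric, then $\Pf B[S]$ is the signed sum, over all partitions of $S$ into pairs $u<v$, of the products $\prod B_{uv}$. It is $1$ for $S=\emptyset$ and $0$ for odd $|S|$. We use the following standard properties.

\begin{fact}\label{fact:pf}
Let $B$ be skew-symmetric over a field of characteristic zero.
\begin{enumerate}
\item $\det B[S]=(\Pf B[S])^2$, and hence $\det(I+B)=\sum_S(\Pf B[S])^2$.
\item $\rank B=\max\{|S|:\Pf B[S]\neq0\}$. In particular, the rank is even.
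\end{enumerate}
\end{fact}

\paragraph*{Catalytic computation}
A catalytic machine has a read-only input, a write-only output, a work tape, and a catalytic tape with arbitrary initial contents. For all such contents, it must halt with a correct output and with the catalytic tape as it was at the start. A $\CL$ algorithm uses logarithmic work space and a catalytic tape of polynomial length. A $\CLP$ algorithm is a $\CL$ algorithm that always runs in polynomial time.

\begin{fact}[\cite{BCKLS}]\label{fact:det}
The determinant of an integer matrix with entries written in binary can be computed in $\CLP$.
\end{fact}

Indeed, the determinant is in logspace-uniform $\TC^1$, which is contained in $\CL$ \cite{BCKLS}. The time bound also follows by applying $\CL\cap\mathsf{P}=\CLP$ \cite{CLMP} to each output bit.

\begin{fact}[\cite{Edmonds}]\label{fact:edmonds}
A maximum matching of a graph can be found in deterministic polynomial time.
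\end{fact}

\section{The Size of a Maximum Matching}

In this section we show that a local condition on ranks bounds $\nu(G)$ from above. This is the only place where the odd sets of general matching appear.

\begin{lemma}\label{lem:rank}
Let $T$ be a skew-symmetric $V\times V$ matrix over $\bbQ(z)$ with $T_{uv}=0$ whenever $uv\notin E$. For an induced subgraph $H$, write $r(H)=\rank T[V(H)]$. Suppose that
\[
r(H-u-v)<r(H)\qquad\text{for every $H\in\mcH$ and every edge $uv$ of $H$.}
\]
Then $2\nu(G)\le\rank T$.
\end{lemma}

\begin{proof}
Let $K=\ker T$, and let $D$ be the set of vertices at which some vector of $K$ is nonzero. The field is infinite, so we can fix $k\in K$ whose support is exactly $D$. Let $t$ be the number of components of $G[D]$, and let $A$ be the set of vertices outside $D$ with a neighbor in $D$. We will count the dimension of
\[
U=\{q:\ Tq\text{ vanishes on }D\}
\]
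in two ways. By skew-symmetry, the image of $T$ is $K^\perp$. So for each $x\notin D$ there is a vector $q^x$ such that $Tq^x$ is the unit vector at $x$. Thus $U$ is spanned by $K$ and the vectors $q^x$, and
\begin{equation}\label{eq:dim}
\dim U=\dim K+|V\setminus D|.
\end{equation}

\begin{claim}\label{claim:parallel}
For every $q\in U$ and every $uv\in E$, we have $k_uq_v=k_vq_u$.
\end{claim}

\begin{proof}
By linearity, we may assume that $q\in K$ or $q=q^x$. Put $H=G$ in the first case and $H=G-x$ in the second. In the second case, $k_x=0$ and $q_x=q^{\top}Tq=0$, so the claim is trivial if $x\in\{u,v\}$. We may therefore assume that $uv$ is an edge of $H$. In both cases, $k$ and $q$ restrict to kernel vectors of $T[V(H)]$.

Suppose that $k_uq_v\ne k_vq_u$. Then suitable combinations of $k$ and $q$ have coordinates $(1,0)$ and $(0,1)$ at $(u,v)$. So columns $u$ and $v$ of $T[V(H)]$ lie in the span of the remaining columns, and by skew-symmetry the same holds for the rows. Deleting these two columns and then these two rows preserves the rank. Hence $r(H-u-v)=r(H)$, contrary to the hypothesis.
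\end{proof}

By Claim~\ref{claim:parallel}, every $q\in U$ vanishes on $A$ and is a multiple of $k$ on each component of $G[D]$. Hence $\dim U\le t+|V\setminus D|-|A|$, and \eqref{eq:dim} gives
\begin{equation}\label{eq:def}
\dim K\le t-|A|.
\end{equation}

Next, let $C$ be a component of $G[D]$. No edge joins $C$ to $D\setminus C$. Therefore $k|_C\in\ker T[C]$, and every vector of $\ker T[C]$, extended by zeros, lies in $U$. It follows that $\ker T[C]$ is the line spanned by $k|_C$. Since $\rank T[C]$ is even, $|C|$ is odd.

Consequently, in each of the $t$ components, any matching of $G$ either misses a vertex or matches a vertex to $A$. The latter happens for at most $|A|$ components. By \eqref{eq:def}, the matching misses at least $\dim K=n-\rank T$ vertices.
\end{proof}

\section{Finding a Maximum Matching}

In this section we prove Theorem~\ref{thm:main}. We first show that weights which avoid their thresholds reveal a maximum matching. We then take the weights from the catalytic tape.

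\subsection{Thresholds and ties}

\paragraph*{Notation}
Let $R$ be a positive integer, polynomially bounded in $n$, and let $L=nR$. Fix integer weights with
\[
L\le w(e)<L+R\qquad\text{for all }e\in E.
\]
For a subgraph $H$ of $G$, let $T_H$ be the skew-symmetric matrix indexed by $V(H)$ whose entry at $u<v$ is $z^{w(uv)}$ if $uv\in E(H)$, and $0$ otherwise. Thus $\Pf T_H[S]$ is a sum of terms $\pm z^{w(F)}$, one for each perfect matching $F$ of $H[S]$. With $\deg0=-\infty$, define
\[
h(H)=\max_{S\subseteq V(H)}\deg\Pf T_H[S].
\]
The empty set shows that $h(H)\ge0$.

\begin{definition}
The \emph{threshold} of an edge $e=uv$ of $H$ is
\[
\theta_H(e)=h(H-e)-h(H-u-v).
\]
A \emph{tie} is a pair $(H,e)$ with $H\in\mcH$, $e\in E(H)$ and $w(e)=\theta_H(e)$.
\end{definition}

Neither $H-e$ nor $H-u-v$ contains $e$, so $\theta_H(e)$ is determined by the weights of the other edges. The next lemma shows that we can compute it from them.

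\begin{lemma}\label{lem:compute}
We have $h(H)=\frac12\deg\det(I+T_H)$. Given $H$ and the weights of its edges, this number can be computed in $\CLP$.
\end{lemma}

\begin{proof}
By Fact~\ref{fact:pf}, $f(z)=\det(I+T_H)$ is the sum of the squares of the polynomials $\Pf T_H[S]$. Nonzero squares have positive leading coefficients, which cannot cancel. So $f$ has degree $d=2h(H)$, and its leading coefficient is a positive integer.

Each entry of $I+T_H$ is zero or a signed monomial, so the absolute values of the coefficients of $f$ sum to at most $n!$. For $Z=2^{n^2+1}>2\cdot n!$, this gives $Z^d\le2f(Z)<Z^{d+1}$. Hence $d$ can be read from the bit length of $f(Z)$. This integer is the determinant of a matrix whose entries have polynomially many bits, each computable in logspace. Now apply Fact~\ref{fact:det}.
\end{proof}

Away from its threshold, $h$ obeys the same recurrence as the maximum weight of a matching.

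\begin{lemma}\label{lem:rec}
If $e=uv$ is an edge of $H$ and $w(e)\ne\theta_H(e)$, then
\[
h(H)=\max\{\,h(H-e),\ w(e)+h(H-u-v)\,\}.
\]
\end{lemma}

\begin{proof}
Separating the matchings that avoid $e$ from those that contain it gives
\begin{equation}\label{eq:split}
\Pf T_H[S]=\Pf T_{H-e}[S]\ \pm\ z^{w(e)}\Pf T_{H-u-v}[S\setminus\{u,v\}],
\end{equation}
where the second term is absent unless $u,v\in S$. As $S$ varies, the largest degrees of the two terms are $h(H-e)$ and $w(e)+h(H-u-v)$. These numbers differ by assumption, so the leading term does not cancel for a set $S$ that attains the larger one.
\end{proof}

\begin{lemma}\label{lem:tiefree}
If there is no tie, then $M=\{e\in E:w(e)>\theta_G(e)\}$ is a maximum matching of $G$.
\end{lemma}

\begin{proof}
Write $T=T_G$, and fix a set $S$ with $\deg\Pf T[S]=h(G)$. We show that $|S|\ge2\nu(G)$, and then that $M$ is a perfect matching of $G[S]$.

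\emph{The set $S$ is large.}
A matching with $j$ edges has weight in $[jL,(j+1)L)$, because $j(R-1)<L$. So a nonzero Pfaffian on $2j$ vertices has its degree in this interval. By Fact~\ref{fact:pf}, it follows that $|S|=\rank T$, and that every induced subgraph $H$ satisfies
\[
\rank T[V(H)]=2\lfloor h(H)/L\rfloor.
\]
For $H\in\mcH$ and $uv\in E(H)$, Lemma~\ref{lem:rec} gives $h(H)\ge L+h(H-u-v)$. Thus the hypothesis of Lemma~\ref{lem:rank} holds, and $|S|\ge2\nu(G)$.

\emph{The set $M$ matches $S$.}
Let $c\ne0$ be the coefficient of $z^{h(G)}$ in $\Pf T[S]$, and let $c_e$ be the contribution to $c$ of the matchings that contain $e$. Apply Lemma~\ref{lem:rec} and \eqref{eq:split} with $H=G$. If $e\in M$, the first term of \eqref{eq:split} has degree less than $h(G)$, so $c_e=c$. If $e\notin M$, the second term has degree less than $h(G)$, so $c_e=0$. A perfect matching of $G[S]$ has exactly one edge at each vertex of $S$ and none elsewhere. Hence, for every vertex $v$,
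\[
c\cdot|\{e\in M:v\in e\}|=\sum_{e\ni v}c_e=
\begin{cases}c&\text{if }v\in S,\\0&\text{if }v\notin S.\end{cases}
\]
Dividing by $c$ shows that $M$ is a perfect matching of $G[S]$.
\end{proof}

\subsection{One round of compress or compute}

A block of the catalytic tape either gives weights with no tie, and hence the answer, or contains a redundant weight. In the second case we replace that weight by the name of the tie, which is one bit shorter.

There are at most $(n+1)m$ pairs $(H,e)$ with $H\in\mcH$ and $e\in E$. Set
\[
\ell=\lceil\log_2((n+1)m)\rceil+1,\qquad R=2^\ell,\qquad L=nR.
\]
Then $R=O(nm)$, and the position of a pair in lexicographic order is a name of $\ell-1$ bits. A \emph{block} $\mcC$ consists of $m$ fields $\mcC[1],\dots,\mcC[m]$ of $\ell$ bits each, read as integers in $[0,R)$.

\begin{algorithm}[ht]
\caption{ProcessBlock$(\mcC)$}\label{alg:process}
\begin{algorithmic}[1]
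\State Regard $L+\mcC[j]$ as the weight $w(e_j)$, for all $j$.
\If{there is a tie $(H,e_i)$} \Comment{Try all pairs, using Lemma~\ref{lem:compute}}
\State Swap $\mcC[1]$ and $\mcC[i]$.
\State Write the name of $(H,e_i)$ into the first $\ell-1$ bits of $\mcC[1]$.
\State Set the last bit of $\mcC[1]$ to $0$. \Comment{This is the \emph{spare bit}}
\Else
\State Output every edge $e$ with $w(e)>\theta_G(e)$.
\EndIf
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\caption{RestoreBlock$(\mcC)$}\label{alg:restore}
\begin{algorithmic}[1]
\State Copy the name of $(H,e_i)$ from $\mcC[1]$ to the work tape.
\State Swap $\mcC[1]$ and $\mcC[i]$.
\State Compute $\theta_H(e_i)$ from the weights $w(e_j)=L+\mcC[j]$ with $j\ne i$.
\State $\mcC[i]\gets\theta_H(e_i)-L$.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $N$ be a polynomial bound on the number of bits of memory used by the algorithm of Fact~\ref{fact:edmonds}. Divide the catalytic tape into blocks $\mcC_1,\dots,\mcC_N$ and a separate region $\mcB$, which serves as the catalytic tape for Lemma~\ref{lem:compute}. Proceed as follows.
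\begin{enumerate}
\item Run Algorithm~\ref{alg:process} on $\mcC_1,\mcC_2,\dots$ in order. On reaching a block with no tie, let it produce its output and go to Step 3.
\item If all $N$ blocks had a tie, their spare bits are $N$ zeros in known positions. Run the algorithm of Fact~\ref{fact:edmonds} with these bits as its memory, and output its matching.
\item Run Algorithm~\ref{alg:restore} on each block in which a tie was found. These blocks form an initial segment, so one counter identifies them.
\end{enumerate}
The output is a maximum matching, by Lemma~\ref{lem:tiefree} in Step 1 and by Fact~\ref{fact:edmonds} in Step 2.

A block without a tie is never changed. In a block with a tie $(H,e_i)$, the swap in Algorithm~\ref{alg:restore} returns every field other than the $i$th to its original value, whatever the spare bit holds. These fields determine $\theta_H(e_i)=w(e_i)$, so the last line restores the $i$th field. The region $\mcB$ is restored by each call that uses it. Hence the whole catalytic tape is restored.

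The work tape holds a constant number of counters and integers of $O(\log n)$ bits, together with the work space of one call to Lemma~\ref{lem:compute}. The input of such a call is never written down: its bits are computed on demand from $G$ and the current block, which does not change during the call. There are $O(Nnm)$ calls, each taking polynomial time, and Step 2 also takes polynomial time. The catalytic tape has length $Nm\ell+|\mcB|$, which is polynomial.
\end{proof}

\begin{remark}
Fact~\ref{fact:edmonds} is needed only for the time bound. With exhaustive search in Step 2, the same proof gives the $\CL$ bound without appealing to any earlier result on matchings.
\end{remark}

\end{document}
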